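\documentclass[aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\bar\beta}
\newcommand{\zb}{\bar z}

\begin{document}

\title{On the transversity splitting function beyond three loops:\\
the small-$x$ limit in planar QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of the anomalous dimension $\gamma(N)$ of the
transversity distribution $h_1$ near $N=0$ to all orders in planar QCD.
Using soft-quark factorization for the scalar--axial and scalar--vector current
correlators, we show that $[N+\bb+\gamma(N)]^2$ has no pole at $N=0$, where
$\bb=\beta_0a+\beta_1a^2+\dots$, and that every pole of $\gamma$ at this point
carries the factor $\bb^2$. We resum the leading and next-to-leading small-$x$
logarithms of the splitting function and obtain its complete $x\to0$ limit at
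four loops at leading colour. Applied to the nonsinglet distribution $f_1$, the
same derivation yields the generalized double-logarithmic equation, which had
been verified through four loops.
\end{abstract}

\maketitle

\section{Introduction}

The Drell--Yan process with transversely polarized hadrons is sensitive to the
interference of quarks of opposite chirality. At leading twist this interference
is described by the transversity distribution $h_1$ \cite{RS,JJ}, whose one-loop
evolution was given in \cite{AM}. The distribution can also be defined through
the correlator of a scalar and an axial-vector current \cite{IK}.

Meyer-Hermann, Kuhn and Sch\"utzhold \cite{MKS} computed the one-loop splitting
function from this correlator and did not find the expected $\delta(1-x)$ term.
Bl\"umlein \cite{Bl} traced the difference to the anomalous dimension of the
scalar current. The splitting function is now known at two loops \cite{NLO} and
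at three loops \cite{Vel,BMSS,Zhu}. Beyond three loops we are aware only of the
first moment \cite{Gr4} and of the terms with the highest power of $n_f$
\cite{Gr,VM}.

The one-loop splitting function vanishes like $x$ for $x\to0$. The double
logarithms that multiply this power, and the Regge behaviour of the distribution
itself, were studied in \cite{KMSS,KS}. At higher orders, however, the splitting
function contains terms $x^0\ln^kx$, which dominate at small $x$. They correspond
to poles of the anomalous dimension at $N=0$. To our knowledge they have not been
determined beyond the orders just listed.

For the unpolarized nonsinglet distribution $f_1$, Velizhanin \cite{DLE} observed
that a quadratic combination of the anomalous dimension is free of such poles in
the planar limit. This holds through four loops \cite{MRUVV} and fails at finite
$N_c$. Caron-Huot et al.\ \cite{CKKMS} explained the analogous property of
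$\varphi^4$ theory by the mixing of a Regge trajectory with its shadow, caused by
soft particles in a detector. This picture was developed in \cite{MMS} and applied
to QCD at one loop in \cite{CCSZ}. We take the idea of shadow mixing from these
works, and the use of the $\eps$-dependent powers of $x$ in unfactorized cross
sections from \cite{Vogt}. What we add is an all-order derivation for planar QCD,
a further constraint from chiral symmetry that is special to $h_1$, and the
explicit resummation.

We first define three inclusive distributions by current correlators in timelike
kinematics. We then derive their soft limit and turn it into a quadratic equation
for the anomalous dimension. The method is tested on $f_1$ and applied to $h_1$,
with the results in Eqs.~\eqref{main}, \eqref{resum} and \eqref{four}. We close
with a comparison to known results and a list of the assumptions.

\section{Definitions}

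\subsection{Anomalous dimensions}

We work in $d=4-2\eps$ dimensions with $D=d-2$, in the $\overline{\rm MS}$ scheme,
and for $N_c\to\infty$ at fixed $\alpha_sN_c$ and $n_f/N_c$. Thus $C_F=N_c/2$, and
even and odd moments have the same analytic continuation. With $a=\alpha_s/4\pi$,
\begin{equation}
\frac{da}{d\ln\mu}=-2a(\eps+\bb),\qquad
\beta_0=\tfrac{11}3N_c-\tfrac23n_f,\qquad
\beta_1=\tfrac{34}3N_c^2-\tfrac{13}3N_cn_f .
\end{equation}
The splitting function $P=aP_0+a^2P_1+\dots$ governs the evolution in $\ln\mu^2$,
and
\begin{equation}
\gamma(N)=a\gamma_0+a^2\gamma_1+\dots=-2\int_0^1dx\,x^{N-1}P(x).
\end{equation}
For $h_1$, the planar $\gamma_0$ and $\gamma_1$ are regular at $N=0$, with
\cite{NLO,Vel}
\begin{equation}\label{low}
\gamma_0=N_c\,[4S_1(N)-3]=-3N_c+4\zeta_2N_cN+\dots,\qquad
\gamma_1(0)=-\tfrac{43}{12}N_c^2+\tfrac13N_cn_f .
\end{equation}
For $f_1$ one adds $-2N_c/[N(N+1)]$ to $\gamma_0$.

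The anomalous dimension $\gamma^t$ of the corresponding fragmentation function is
related to $\gamma$ by reciprocity \cite{Rec,CKKMS},
\begin{equation}\label{rec}
\gamma(N)=\gamma^t\big(N+\gamma(N)\big).
\end{equation}

\subsection{Current correlators}

Consider the cut correlator of $\bar q_1\Gamma q_3$ and $\bar q_2q_3$ at total
momentum $(Q,\mathbf 0)$. The three flavours are distinct, so both currents lie on
one valence quark loop. We fix the momentum $p=E(1,\mathbf n)$ of a cut quark on
this loop, where the flavour changes from 1 to 2, and sum over all other
particles. The numerator of the cut line is $\slashed p$ for $f_1$, and
$\slashed p\slashed s$ with $s\cdot p=0$ for $h_1$. We call the result
$\rho(p,s)$ and use three choices:
\begin{equation}\label{sources}
\begin{array}{llll}
S:&\quad\Gamma=1,&\quad\slashed p,&\quad\rho\ \text{isotropic},\\[2pt]
V:&\quad\Gamma=v_j\gamma^j,&\quad\slashed p\slashed s,&
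\quad\rho\propto\mathbf v\cdot\mathbf s,\\[2pt]
A:&\quad\Gamma=\omega_{jk}\gamma^0\gamma^j\gamma^k,&\quad\slashed p\slashed s,&
\quad\rho\propto\omega_{jk}s^jn^k .
\end{array}
\end{equation}
Here $\omega$ is antisymmetric, $s=(0,\mathbf s)$, and the angular dependence
follows from rotational invariance. Case $A$ is the timelike version of the
correlator of \cite{IK}. The currents are renormalized at $\mu=Q$, including the
finite factor that restores the axial Ward identity \cite{Larin}.

Let $f(x)$, with $x=2E/Q$, be the energy distribution that multiplies the angular
structure. We normalize it to $\delta(1-x)$ at lowest order and define
\begin{equation}
F(\nu)=\int_0^1dx\,x^{\nu+\eps-1}f(x).
\end{equation}
Collinear factorization states that
\begin{equation}\label{coll}
F=C\,Z,\qquad
\ln Z=\int_0^a\frac{da'}{2a'}\,\frac{\gamma^t(\nu+\eps,a')}{\eps+\bb(a')},
\end{equation}
where $a=a(Q)$ and $C$ is finite for $\eps\to0$ at $\nu\neq0$. The factor $Z$ is
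the same for $V$ and $A$. We write $a_0=g_0^2/(4\pi)^{d/2}$ for the bare coupling
and
\begin{equation}\label{ahat}
\hat a=a_0Q^{-2\eps}=e^{\eps\gamma_E}a\,(1-\beta_0a/\eps+\dots).
\end{equation}

In four dimensions the chiral rotation $q_1\to i\gamma_5q_1$ turns the vector
current into the axial one and rotates $\mathbf s$ by $90^\circ$ about
$\mathbf n$. It therefore maps $V$ onto $A$. The ratio $F_A/F_V$ contains only
short-distance coefficients, which respect nonsinglet chiral symmetry, so
\begin{equation}\label{chiral}
F_A/F_V=1\qquad\text{at }\eps=0 .
\end{equation}

\section{Derivation of splitting functions}

\subsection{Soft expansion}\label{soft}

We expand the bare distribution for $x\to0$ by regions \cite{Reg,SCET}. In a
physical gauge a leading region contains two hard subgraphs $H$ and $H^*$ with the
currents, a set of jets, and a soft subgraph containing $p$. Each jet is connected
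and is attached to $H$ and to $H^*$ by one line. Soft gluons couple eikonally to
the jets. A soft quark attached to a jet costs a factor $x^{1/2}$ relative to a
soft gluon, and soft lines attached to $H$ or $H^*$ are further suppressed by a
power of $x$. At leading colour the graph lies on a disc whose boundary is the
valence loop. The factorization then follows in four steps.

(i) The cut divides the graph into two connected parts, so it is a simple cycle of
the dual graph. It therefore crosses the boundary only twice, at $p$ and at one
antiquark line. On each side of the cut the valence line runs from the current to
$p$ and must turn from a jet line into a soft line. At leading power this happens
once on each side, and no other soft quark attaches to a jet.

(ii) Call the two turning points $u$ and $u^*$. Along the boundary we meet
$H,u,p,u^*,H^*$ in this order. The jet containing $u$ connects it to $H^*$, and the
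jet containing $u^*$ connects it to $H$. These two paths must intersect in the
disc, so $u$ and $u^*$ belong to the same jet. Let $l$ be its light-like momentum.
A path from $u$ to $u^*$ inside this jet divides the disc in two. Soft lines in the
part containing $p$ can attach to no other jet.

(iii) The eikonal couplings sum to Wilson lines \cite{SCET}. In the part without
$p$ nothing is measured, and they cancel in the sum over states. In the part with
$p$ they form the operator $Y_l^\dagger q$ and its conjugate, where $Y_l$ is a
Wilson line along $l$. Its inclusive matrix element depends only on $l\cdot p$ and
on the projection of the total soft momentum on $l$, and it is homogeneous under
rescaling of $l$. No scale is available to compensate the dimension of $a_0$. All
real and virtual corrections to this matrix element therefore vanish.

(iv) The jet, integrated over its final states and its invariant mass, depends only
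on $\sigma=2p\cdot l$, with a power fixed by dimensional analysis. It is invariant
under rotations of the $D$ directions orthogonal to $p$ and $l$. Hence it maps the
structures $1$ and $\gamma_\perp^j$ of the parent quark to multiples of themselves.
The remaining factor is the hard production of an on-shell quark $l$, summed over
everything else. In dimensional regularization this is $\rho$ itself.

With $d\phi(l)=d^{d-1}l/[(2\pi)^{d-1}2l^0]$ we arrive at
\begin{equation}\label{fact}
\rho(p,s)\simeq(4\pi)^{d/2}\sum_{k\ge1}a_0^k\,j_k(\eps)\int d\phi(l)\,
\frac{\rho(l,s_\perp)}{(2p\cdot l)^{1+(k-1)\eps}},\qquad
s_\perp=s-p\,\frac{s\cdot l}{p\cdot l},
\end{equation}
up to terms suppressed by a power of $x$. The jet coefficients are $j_k^f$ for $S$,
and $j_k^h$ for both $V$ and $A$. The first two are computed in Appendix B:
\begin{align}
j_1^f&=(1-\eps)N_c,&
j_2^f&=j_1^f\,c_\Gamma\Big[-\frac{N_c}{\eps^2}+\frac{\beta_0+N_c}{\eps}+K+O(\eps)\Big],
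\label{jf}\\
j_1^h&=-\eps N_c,&
j_2^h&=j_1^h\,c_\Gamma\Big[\frac{\beta_0}{\eps}+K+O(\eps)\Big],\label{jh}
\end{align}
where
\begin{equation}
K=\Big(\frac{73}9+6\zeta_2\Big)N_c-\frac{16}9n_f,\qquad
c_\Gamma=\frac{\Gamma(1+\eps)\Gamma^2(1-\eps)}{\Gamma(1-2\eps)} .
\end{equation}

The angular integral in Eq.~\eqref{fact} is done in Appendix A and gives
\begin{equation}\label{smallx}
f(x)\simeq\sum_{k\ge1}\hat a^k\,c_k\,x^{-(k+1)\eps}\,F(-k\eps),\qquad
c_k=j_k\,\Lambda(k\eps),
\end{equation}
with
\begin{equation}\label{Lam}
\Lambda_S=\frac{\Gamma(-\nu)}{\Gamma(1-\eps-\nu)},\qquad
\Lambda_V=-\frac{(\nu+\eps)\Gamma(-\nu)}{\Gamma(2-\eps-\nu)},\qquad
\Lambda_A=\frac{(\nu-\eps)\Gamma(-\nu)}{\Gamma(2-\eps-\nu)} .
\end{equation}

\subsection{Shadow relation}\label{shadow}

Set $G(\nu)=Q^\nu F(\nu)$. By Eq.~\eqref{smallx}, the only singularities of $G$ near
$\nu=\eps=0$ are, at each order, poles at $\eps=0$ and simple poles at
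$\nu=k\eps$. The residues of the latter are
\begin{equation}\label{res}
\operatorname*{Res}_{\nu=k\eps}G(\nu)=a_0^k\,c_k\,G(-k\eps).
\end{equation}
This relation is linear and its coefficients do not depend on $Q$. It therefore
also holds for $\dot G=Q\,dG/dQ$, taken at fixed $a_0$.

We call a power series in $a$ \emph{regular} if all its coefficients are
holomorphic at $\nu=\eps=0$. Let $G_1$ and $G_2$ obey Eq.~\eqref{res} with the same
$c_k$, and let each be $Z$ times a function that is finite for $\eps\to0$ at
$\nu\ne0$. As for Jost functions in potential scattering, form the Wronskian
\begin{equation}
W[G_1,G_2]=\frac{G_1(-\nu)G_2(\nu)-G_1(\nu)G_2(-\nu)}{2\nu}.
\end{equation}
It is even in $\nu$ and has no pole at $\nu=0$. By Eq.~\eqref{res} its poles at
$\nu=\pm k\eps$ cancel. Each of its coefficients is thus a holomorphic function
divided by a power of $\eps$.

Now divide such a Wronskian by another one that has the same $Z$ and equals 1 at
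lowest order. The factor $Z(\nu)Z(-\nu)$ drops out, so the ratio has no pole in
$\eps$ for $\nu\neq0$, and hence none at all. \emph{Every such ratio is regular and
even in $\nu$.}

Choose $G_1$ and $G_2$ with $W[G_1,G_2]=1+O(a)$. Cramer's rule gives
\begin{equation}\label{M}
\dot G_i=M_{i1}G_1+M_{i2}G_2,\qquad
M_{i1}=\frac{W[\dot G_i,G_2]}{W[G_1,G_2]},\qquad
M_{i2}=\frac{W[G_1,\dot G_i]}{W[G_1,G_2]} .
\end{equation}
The matrix $M$ is regular and depends only on $\nu^2$, $a$ and $\eps$. At lowest
order $G_i\propto Q^\nu$, so $\operatorname{tr}M=0$ and $\det M=-\nu^2$.

All ratios in Eq.~\eqref{M} are finite, so we may substitute the power series
$\eps=-\bb(a)$. The coupling then does not run, and Eq.~\eqref{coll} gives
$\dot G_i/G_i=\kappa$ with $\kappa=\nu-\gamma^t(\nu+\eps)$. No information is lost,
because $\gamma^t$ does not depend on $\eps$. We obtain
\begin{equation}\label{char}
\kappa^2-\kappa\operatorname{tr}M+\det M=0 .
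\end{equation}
Putting $\nu+\eps=N+\gamma(N)$ and using Eq.~\eqref{rec}, we have
\begin{equation}
\nu=N+\bb+\gamma(N),\qquad\kappa=N+\bb .
\end{equation}
Equation~\eqref{char} has the form $\nu^2=\kappa^2+O(a)$, with corrections that are
holomorphic in $\nu^2$ and $\kappa$. Solving it by iteration shows that
\begin{equation}\label{dle}
\big[N+\bb+\gamma(N)\big]^2\quad\text{has no pole at $N=0$ at any order in $a$.}
\end{equation}

For explicit results we need the sum of the residues of $\ln F$ near $\nu=0$.
Factors independent of $\nu$, such as the renormalization constants of the
currents, do not contribute to it. Write the one-loop coefficient of $F$ as
$F^{(1)}=c_1/(\nu-\eps)+r(\nu)$. By Eq.~\eqref{coll},
$r(\eps)-r(-\eps)=\gamma_0'+O(\eps)$, where $\gamma_0'$ is the slope at $N=0$ of the
pole-free part of $\gamma_0$. The two-loop coefficient has the residues $c_2$ and
$c_1F^{(1)}(-\eps)$, and $-\frac12(F^{(1)})^2$ has the residue $-c_1r(\eps)$.
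Therefore
\begin{equation}\label{sumres}
\oint\frac{d\nu}{2\pi i}\ln F=\hat a\,c_1
+\hat a^2\Big[c_2-\frac{c_1^2}{2\eps}-c_1\big(\gamma_0'+O(\eps)\big)\Big]
+O(\hat a^3),
\end{equation}
where the contour is a small fixed circle around the origin.

\subsection{Results for $f_1$}

The choice $G_1=G_S$, $G_2=\dot G_S$ satisfies the conditions above, so
Eq.~\eqref{dle} holds for the nonsinglet $f_1$. This is the generalized
double-logarithmic equation of \cite{DLE}, now at all orders in the planar limit.

This case also tests the jet coefficients. Equations~\eqref{jf} and \eqref{Lam}
give $\gamma_0'=(4\zeta_2-2)N_c$ and
\begin{equation}
e^{\eps\gamma_E}c_1=-\frac{N_c}\eps+N_c+O(\eps),\qquad
e^{2\eps\gamma_E}\Big(c_2-\frac{c_1^2}{2\eps}\Big)
=N_c\Big[-\frac{\beta_0}{2\eps^2}+\frac{\beta_0-K}{2\eps}\Big]+O(1).
\end{equation}
The poles in $\eps$ of Eq.~\eqref{sumres} must equal the residue of
\begin{equation}
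\ln Z=\frac{a\gamma_0}{2\eps}
+a^2\Big(\frac{\gamma_1^t}{4\eps}-\frac{\beta_0\gamma_0}{4\eps^2}\Big)+\dots
\end{equation}
The one-loop pole and the two-loop double pole agree. The two-loop simple pole
gives
\begin{equation}\label{check}
\operatorname*{Res}_{N=0}\gamma_1^t
=N_c\big[-2\beta_0-2K+(16\zeta_2-8)N_c\big]
=\Big(4\zeta_2-\frac{284}9\Big)N_c^2+\frac{44}9N_cn_f .
\end{equation}
This is the known two-loop value \cite{CFP}, which confirms the constant $K$.

\subsection{Results for $h_1$}

Equation~\eqref{Lam} implies $(\nu+\eps)\Lambda_A=(\eps-\nu)\Lambda_V$. The two
functions
\begin{equation}
G_1=G_V,\qquad G_2=(\nu+\eps)\,G_A
\end{equation}
therefore obey Eq.~\eqref{res} with the same coefficients $c_k^V$, and
$W[G_1,G_2]=1+O(a)$. Hence Eq.~\eqref{dle} holds for transversity. At lowest order
$M_{11}=-\eps$, $M_{22}=\eps$, $M_{12}=1$ and $M_{21}=\nu^2-\eps^2$. The matrix has
two further exact properties.

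First, $W[\dot G_2,G_2]=(\nu^2-\eps^2)\,W[G_A,\dot G_A]$. The last Wronskian has no
poles at $\nu=\pm k\eps$, because $G_A$ obeys its own residue relation. Thus
\begin{equation}
M_{12}M_{21}=(\nu^2-\eps^2)\,U,\qquad U=1+O(a)\ \text{regular}.
\end{equation}

Second, Eq.~\eqref{chiral} gives $G_2/G_1=\nu$ at $\eps=0$. Inserting this into
Eq.~\eqref{M} yields
\begin{equation}
\nu M_{11}+\nu^2M_{12}=M_{21}+\nu M_{22}\qquad\text{at }\eps=0 .
\end{equation}
The part odd in $\nu$ shows that $M_{11}=M_{22}$ at $\eps=0$. With
$M_\pm=(M_{11}\pm M_{22})/2$, the ratio $M_-/\eps=-1+O(a)$ is therefore regular.

Equation~\eqref{char} reads $(\kappa-M_+)^2=M_-^2+(\nu^2-\eps^2)U$. Define
\begin{equation}
X=\frac{\kappa-M_+}{\sqrt U},\qquad R=1-\frac{M_-^2}{\eps^2U}=O(a).
\end{equation}
By Eq.~\eqref{dle}, both are holomorphic at $N=0$ at every order in $a$. We obtain
the all-order form of the transversity anomalous dimension,
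\begin{equation}\label{main}
\boxed{\;\gamma(N)=-N-\bb+X(N)\sqrt{1+\frac{\bb^2R(N)}{X(N)^2}}\;}
\end{equation}
with $X=N+O(a)$. Every pole at $N=0$ carries the factor $\bb^2$. Since
$\bb^2R=O(a^3)$, the poles start at three loops, and at $L$ loops their order is at
most $L-2$.

It remains to compute $R$. At $\eps=-\bb$ the first row of Eq.~\eqref{M} gives
$G_2/G_1=(\kappa-M_{11})/M_{12}$, that is
\begin{equation}
\frac{F_A}{F_V}=\frac{\sqrt U}{M_{12}}\,
\frac{\sqrt{\nu^2-\eps^2R}+\eps\sqrt{1-R}}{\nu+\eps}.
\end{equation}
The prefactor is regular. Taking the coefficient of $1/\nu$ in the logarithm,
\begin{equation}\label{XiR}
\Xi\equiv\oint\frac{d\nu}{2\pi i}\ln\frac{F_A}{F_V}
=\eps\big(\sqrt{1-R}-1\big)+O(a^5).
\end{equation}
Here $R$ is taken at $\nu=0$. Its dependence on $\nu^2$ enters only at order
$a^5$, because the term of the logarithm linear in $R$ is exactly $-\eps R/2\nu$.
At $N=0$ we have $\nu^2=O(a^2)$, so this value of $R$ equals $R(N=0)$ up to
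$O(a^3)$.

On the other hand, $\Xi$ follows from Eq.~\eqref{sumres}. With
$g_k=\Gamma(1-k\eps)/\Gamma(2-(k+1)\eps)$ we have
\begin{equation}
c_1^A=0,\qquad c_1^V=-2\eps N_c\,g_1,\qquad c_2^A-c_2^V=-2g_2\,j_2^h,\qquad
\gamma_0'=4\zeta_2N_c .
\end{equation}
Since $e^{\eps\gamma_E}g_1=1+2\eps+O(\eps^2)$ and
$e^{2\eps\gamma_E}c_\Gamma g_2=1+3\eps+O(\eps^2)$, Eqs.~\eqref{ahat} and
\eqref{jh} give
\begin{align}
\frac\Xi\eps&=2N_c\,g_1\hat a
+2N_c\hat a^2\Big[c_\Gamma g_2\Big(\frac{\beta_0}\eps+K\Big)
+(1-4\zeta_2)N_c+O(\eps)\Big]+\dots\nonumber\\
&=2N_ca\Big[1+2\eps+a\big(\beta_0+K+(1-4\zeta_2)N_c\big)+\dots\Big].\label{Xi}
\end{align}
The pole in $\eps$ cancels. By Eq.~\eqref{chiral} it must do so at every order, so
the omitted terms are of third order in $a$ and $\eps$ together. Setting
$\eps=-\beta_0a$ and using Eq.~\eqref{XiR}, we find
\begin{equation}\label{R}
R(0)=-4N_ca\Big\{1+a\Big[\Big(\frac{58}9+2\zeta_2\Big)N_c-\frac{10}9n_f\Big]
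+O(a^2)\Big\}.
\end{equation}

To resum the logarithms we count $N\sim a$. Equation~\eqref{main} shows that
$X=N+\bb+\gamma$ through two loops, so Eq.~\eqref{low} gives
\begin{equation}
X=(1+4\zeta_2N_ca)\,(N+b\,a+b_1a^2)+O(a^3),
\end{equation}
where
\begin{equation}
b=\beta_0-3N_c=\tfrac23(N_c-n_f),\qquad
b_1=\tfrac{31}4N_c^2-4N_cn_f-4\zeta_2N_cb .
\end{equation}
The dependence of $R$ on $N$ enters through $\nu^2$ and is beyond our accuracy. The
singular part of $\gamma$ is $\bb^2R/2X-\bb^4R^2/8X^3+\dots$, which becomes
\begin{equation}
\gamma_{\rm sing}=-\frac{2N_c\beta_0^2a^3\,(1+\tau a)}{N+b\,a+b_1a^2}
-\frac{2N_c^2\beta_0^4a^6}{(N+b\,a)^3}+O(a^4),
\end{equation}
with
\begin{equation}
\tau=\frac{2\beta_1}{\beta_0}+\Big(\frac{58}9-2\zeta_2\Big)N_c-\frac{10}9n_f .
\end{equation}
In $x$ space this is
\begin{equation}\label{resum}
\boxed{\;P(x)\simeq N_c\beta_0^2a^3\,x^{ba}
\Big[1+\tau a+b_1a^2\ln x+\tfrac12N_c\beta_0^2a^3\ln^2x\Big]\;}
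\end{equation}
Equation~\eqref{resum} contains the exact coefficients of $a^L\ln^{L-3}x$ and
$a^L\ln^{L-4}x$ for every $L$. At three, four and five loops it gives, for $x\to0$,
\begin{align}
P_2(x)&=N_c\beta_0^2+o(1),\label{three}\\
P_3(x)&=\frac23N_c(N_c-n_f)\beta_0^2\ln x+2N_c\beta_0\beta_1
+N_c\beta_0^2\Big[\Big(\frac{58}9-2\zeta_2\Big)N_c-\frac{10}9n_f\Big]+o(1),
\label{four}\\
P_4(x)&=N_c\beta_0^2\Big[\tfrac12b^2\ln^2x+(b\tau+b_1)\ln x\Big]+O(1).
\end{align}
Equation~\eqref{four} is the complete $x\to0$ limit of the four-loop splitting
function at leading colour.

\section{Discussion}

\subsection{Comparison with known results}

No three-loop input entered Eq.~\eqref{three}, which needs only the tree-level
coefficient $j_1^h$. In the full three-loop result for even moments
\cite{Vel,BMSS}, the only pole at $N=0$ is
\begin{equation}
\gamma_2=-\frac{C_F}{9N}\big(484C_A^2-176C_An_f+16n_f^2\big)+O(1)
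=-\frac{4C_F\beta_0^2}N+O(1).
\end{equation}
Its planar limit agrees with Eq.~\eqref{three} and confirms the factor $\bb^2$.

At leading order in $1/n_f$, the pole near $N=0$ is \cite{Gr,VM}
\begin{equation}
-4C_Fa\Big(1-\frac{10}9n_fa+\dots\Big)\frac{\eps^2}{N-\eps},\qquad
\eps=\frac23n_fa .
\end{equation}
This reproduces both $n_f^3$ terms of Eq.~\eqref{four}. For $f_1$,
Eq.~\eqref{dle} agrees with the planar four-loop result \cite{MRUVV}, and
Eq.~\eqref{check} agrees with the two-loop one. We know of no published result
against which the $n_f^0$, $n_f^1$ and $n_f^2$ terms of Eq.~\eqref{four} can be
compared.

\subsection{Assumptions}

We used collinear factorization, nonsinglet chiral symmetry, the reciprocity
relation \eqref{rec}, and the standard classification of leading regions with
eikonal decoupling of soft gluons. The derivation of Eq.~\eqref{fact} has the
status of other all-order factorization arguments in perturbative QCD and is not
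a mathematical theorem about Feynman integrals. The steps that follow it are
algebraic and hold order by order in $a$. Reciprocity is needed only to pass from
fragmentation functions to parton distributions.

The planar limit is essential. At finite $N_c$ the two turning points in
Sec.~\ref{soft} can lie in different jets. The odd moments then have a pole
$8C_Fa^2/(N_cN)$ already at two loops \cite{NLO}, and for $N_c=3$ it is not small
compared with the planar terms. We make no claim about the corrections in
$1/N_c^2$ at four loops, or about the four-loop splitting function away from
$x\to0$.

\subsection{Implications}

The calculation of \cite{MKS} raised the question of what the scalar--axial
correlator says about the splitting function when the emitted gluon is soft. We
have found that the same correlator controls, to all orders, the opposite limit in
which the quark is soft.

The mechanism is simple at lowest order. A quark that gives almost all its momentum
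to a gluon also passes on the sign of its helicity. In four dimensions the two
quark helicities then cannot interfere, and $j_1^h\propto\eps$.
Equation~\eqref{main} is the all-order form of this selection rule. At a zero of
the $\beta$ function, the planar transversity anomalous dimension has no pole at
$N=0$ at any order.

With a running coupling, the terms in Eq.~\eqref{resum} are present in the
$\overline{\rm MS}$ splitting function, but they cancel against the coefficient
function in the observables of Eq.~\eqref{sources}. Indeed, at $\eps=0$,
Eq.~\eqref{M} gives
\begin{equation}
\frac{d\ln F_V}{d\ln Q}=M_{11}+\nu\,(M_{12}-1),
\end{equation}
which is regular at $\nu=0$. This physical evolution kernel has no term
$x^0\ln^kx$ at any order in planar QCD.

Finally, Eq.~\eqref{four} provides two exact constraints for each power of $n_f$ on
a future calculation or reconstruction of the four-loop transversity anomalous
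dimension.

\section*{Appendix}

\subsection*{A.~Angular integrals}

Let $l=E'(1,\mathbf n')$, $x'=2E'/Q$ and $t=(1-\mathbf n\cdot\mathbf n')/2$, so that
$2p\cdot l=xx'Q^2t$. A multiple of $l$ drops out of $\slashed l\slashed s_\perp$. We
can therefore replace $s_\perp$ by the spatial vector
\begin{equation}
\mathbf s'=\mathbf s+(\mathbf n-\mathbf n')\,\frac{\mathbf s\cdot\mathbf n'}{2t}.
\end{equation}
Averaging over the azimuth of $\mathbf n'$ about $\mathbf n$ gives
$\langle\mathbf s'\rangle=\lambda_V\,\mathbf s$ and
$\langle\mathbf s'\wedge\mathbf n'\rangle=\lambda_A\,\mathbf s\wedge\mathbf n$, where
\begin{equation}
\lambda_V=1-\frac{2(1-t)}D,\qquad\lambda_A=1-2t-\frac{2(1-t)}D .
\end{equation}
For the isotropic case $\lambda_S=1$. The measures are
\begin{equation}
d\phi(p)=\frac{E^{D-1}dE\,d\Omega}{2(2\pi)^{D+1}},\qquad
d\Omega'=\frac{(4\pi)^{D/2}}{\Gamma(D/2)}\,[t(1-t)]^{D/2-1}dt .
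\end{equation}
The power of $2p\cdot l$ in the $k$th term of Eq.~\eqref{fact} is $D/2+\nu$ with
$\nu=k\eps$. That term therefore contributes
$\hat a^kj_k\,x^{-\eps-\nu}F(-\nu)\Lambda(\nu)$ to $f(x)$, with
\begin{equation}
\Lambda(\nu)=\frac1{\Gamma(D/2)}\int_0^1dt\;t^{-\nu-1}(1-t)^{D/2-1}\lambda(t).
\end{equation}
These Beta integrals give Eq.~\eqref{Lam}.

\subsection*{B.~Jet coefficients}

We use the light-cone gauge with gauge vector $p$. Transverse vectors are
Euclidean. A check accent denotes contraction with Euclidean Dirac matrices
$\Gamma_j$, $j=1,\dots,D$. Let $\mathcal H$ be the spinor supplied by the hard
subgraph. Overall phases are dropped.

\emph{Tree level.} The amplitude for $q\to g(l)\,q(p)$ is
$g_0T^a\,\bar u(p)\,\check e\,\slashed l\,\mathcal H/\sigma$. We use
$\slashed l\slashed p\slashed l=\sigma\slashed l$, together with
$\Gamma_j\Gamma_j=D$ and $\Gamma_j\check s\,\Gamma_j=-(D-2)\check s$. For $h_1$
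another sign arises from moving $\slashed l$ past $\slashed s$. This gives
$j_1^f=DC_F$ and $j_1^h=(D-2)C_F$.

\emph{Virtual correction.} The one-loop jet function, Eq.~(2.3) of \cite{LNSW},
multiplies this amplitude by
\begin{equation}\label{virt}
1+a_0(-\sigma-i0)^{-\eps}(C_F-C_A)\,c_\Gamma
\Big[\frac2{\eps^2}-\frac1{1-2\eps}\Big].
\end{equation}

\emph{Two gluons.} Let the gluons carry fractions $z$ and $\zb=1-z$ of $l$, and
transverse momenta $\pm k$. Their invariant mass squared is
$k^2/(z\zb)\equiv y\sigma$, and the parent quark has virtuality $(1+y)\sigma$. Set
$\sigma=1$. At leading colour the two colour orderings do not interfere, and their
sum cancels the symmetry factor.

With gluon 1 next to the quark, the colour-ordered amplitude is
$g_0^2\,\bar u(p)\,T\slashed l\,\mathcal H/(1+y)$, where
\begin{equation}
T=\frac1z\Big[\check e_1\check k\check e_2+\frac{2z}{\zb}(e_2\cdot k)\check e_1\Big]
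-\frac2y\Big[(e_1\cdot e_2)\check k-\frac{e_1\cdot k}z\check e_2
-\frac{e_2\cdot k}{\zb}\check e_1\Big].
\end{equation}
The first term is emission from the quark line and the second comes from the
three-gluon vertex. Separating the antisymmetric product $\Gamma_{abc}$, we have
\begin{equation}
T=\alpha_1(e_1\cdot e_2)\check k+\alpha_2(e_1\cdot k)\check e_2
+\alpha_3(e_2\cdot k)\check e_1+\frac1z\,\Gamma_{abc}\,e_1^ak^be_2^c,
\end{equation}
with
\begin{equation}
\alpha_1=-\frac1z-\frac2y,\qquad\alpha_2=\frac1z+\frac2{zy},\qquad
\alpha_3=\frac{1+z}{z\zb}+\frac2{\zb y}.
\end{equation}
After the polarization sum the last term of $T$ does not interfere with the others.
We average over the direction of $k$ and use
\begin{equation}
\Gamma_{cba}\Gamma_{abc}=D(D-1)(D-2),\qquad
\Gamma_{cba}\,\check s\,\Gamma_{abc}=-(D-6)(D-1)(D-2)\,\check s .
\end{equation}
The square of $T$ becomes $k^2w$, with $w=D(w_1+w_3)$ for $f_1$ and
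$w=(D-2)w_1+(D-6)w_3$ for $h_1$. Here
\begin{align}
w_1&=\sum_i\alpha_i^2+\frac2D\sum_{i<j}\alpha_i\alpha_j\nonumber\\
&=\Big[\frac{2-2/D}{z^2}+\frac{(1+z)^2}{z^2\zb^2}\Big]
+\frac{4(1+z)}y\Big[\frac1{z^2}+\frac1{z\zb^2}\Big]
+\frac4{y^2}\Big[1+\frac1{z^2}+\frac1{\zb^2}\Big],\label{w1}\\
w_3&=\frac{(D-1)(D-2)}{Dz^2}.
\end{align}
The phase space is $d\phi(l)\,dz\,d^Dk/[2(2\pi)^{D+1}z\zb]$, so
\begin{equation}\label{real}
j_2^{gg}=\frac{C_F^2}{\Gamma(1-\eps)}\int_0^1dz\,(z\zb)^{1-\eps}
\int_0^\infty dy\,\frac{y^{1-\eps}}{(1+y)^2}\;w .
\end{equation}

The $y$ integrals of $1$, $1/y$ and $1/y^2$ are $\Gamma(1-\eps)\Gamma(1+\eps)$ times
\begin{equation}
\frac{1-\eps}\eps,\qquad1,\qquad-\frac{1+\eps}\eps .
\end{equation}
With $\eta=2-1/\eps$, the $z$ integrals of the three coefficients in
Eq.~\eqref{w1} and of $w_3$ are $\Gamma^2(1-\eps)/\Gamma(2-2\eps)$ times
\begin{equation}
6\eta-1,\qquad12\eta-6,\qquad8\eta-8+\frac{2(1-\eps)}{3-2\eps},\qquad1-2\eps .
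\end{equation}

\emph{Quark pair.} The contribution of $g\to q'\bar q'$ is obtained from
Eq.~\eqref{real} by dropping $w_3$ and replacing $C_F^2\,z\zb\,w_1$ by
$C_Fn_f\,[1-2z\zb/(1-\eps)]/y^2$.

\emph{Sum.} Adding the real terms and twice the real part of the correction in
Eq.~\eqref{virt}, we obtain, exactly in $\eps$,
\begin{align}
\frac{j_2}{j_1c_\Gamma}={}&\frac{N_c}{1-2\eps}
\Big[\frac1{\eps^2}+\frac5{2\eps}-\frac12\Big]
+\chi N_c\,\frac{1-\eps}{2\eps}
-N_c\cos(\pi\eps)\Big[\frac2{\eps^2}-\frac1{1-2\eps}\Big]\nonumber\\
&-\frac{(N_c+2n_f)(1-\eps^2)}{\eps(1-2\eps)(3-2\eps)} .
\end{align}
Here $\chi=1$ for $f_1$, and $\chi=(D-6)/(D-2)=(2+\eps)/\eps$ for $h_1$. Expanding
in $\eps$ gives Eqs.~\eqref{jf} and \eqref{jh}.

\end{document}
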